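\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Bondal's conjecture for logarithmic leaves\\ and for singular Fano varieties}
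\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal conjectured that the locus where a Poisson structure on a Fano manifold has rank at most $2k$ is of dimension at least $2k+1$. Druel, Pereira, Pym and Touzet recently completed the proof for the two largest values of $k$. We extend their theorem in two directions. First, we prove it for all Fano varieties with klt singularities. Second, we prove the conjecture for every $k$, in any dimension and any rank, as soon as one symplectic leaf of maximal dimension is algebraic and its Liouville form has simple poles. A variant allows transcendental leaves. The main new step is the construction of a transverse volume form on the minimal strata of a singular log symplectic variety, by means of its formal Poisson automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex algebraic variety with a Poisson structure $\sigma$. The bracket induces a skew form on each Zariski cotangent space, and the \defn{degeneracy locus} $\D_{2k}(\sigma)\subset X$ is the closed set on which this form has rank at most $2k$. By a \defn{Fano variety} we mean a normal projective variety whose anticanonical divisor is $\QQ$-Cartier and ample. This paper concerns the following prediction.

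\begin{conjecture}[Bondal \cite{Bondal}]
If $\sigma$ is a Poisson structure on a Fano manifold $X$ and $0\le 2k<\dim X$, then some irreducible component of $\D_{2k}(\sigma)$ has dimension at least $2k+1$.
\end{conjecture}

The closest earlier results all assume that $X$ is smooth.
\begin{enumerate}
\item Polishchuk \cite{Polishchuk} and Beauville \cite{Beauville} deduced the bound from Bott's vanishing theorem when the generic rank of $\sigma$ is $2k+2$.
\item Gualtieri and Pym \cite{GP} proved it when $\dim X=2k+4$.
\item Druel, Pereira, Pym and Touzet \cite[Theorem 1.2]{DPPT} proved it when $\dim X=2k+5$.
\end{enumerate}
Together these cover the range $\dim X\le 2k+5$. See also Aza's note \cite{Aza} on pairs of consecutive degeneracy loci.

Our first theorem removes the smoothness hypothesis throughout this range.

\begin{theorem}[see Theorem \ref{thm:top}]\label{thm:intro-top}
Let $\sigma$ be a Poisson structure on a klt Fano variety $X$. If $2k<\dim X\le 2k+5$, then $\D_{2k}(\sigma)$ has a component of dimension at least $2k+1$. In particular, Bondal's conjecture holds for klt Fano varieties of dimension at most five.
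\end{theorem}

Our second theorem reaches all the degeneracy loci at once. Its hypothesis is checked in codimension one, on a single Poisson subvariety.

\begin{theorem}[see Theorem \ref{thm:all}]\label{thm:intro-all}
Let $\sigma$ be a Poisson structure on a Fano variety $X$. Let $W$ be the normalization of a closed Poisson subvariety of generic rank $2m$. Suppose that we are in one of the following situations, and that the indicated anticanonical section $s$ on the smooth locus of $W$ is nonzero, with reduced (possibly empty) zero divisor:
\begin{enumerate}
\item[(a)] $\dim W=2m$ and $s=\sigma^m$;
\item[(b)] $\dim W=2m+1$ and $s=Z\wedge\sigma^m$, where $Z$ is the connection vector field of a Poisson line bundle on $W$;
\item[(c)] $\dim W=2m+q$ and $s=Z_1\wedge\dots\wedge Z_q\wedge\sigma^m$, where the $Z_i$ are commuting Poisson vector fields on $W$.
\end{enumerate}
Then $\D_{2k}(\sigma)$ has a component of dimension at least $2k+1$ for every $0\le k<m$.
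\end{theorem}

Case (b) includes the modular residues of \cite{GP} on components of $\D_{2m}(\sigma)$ of dimension $2m+1$. In cases (b) and (c) the symplectic leaves need not be algebraic. Case (a) has the following consequence.

\begin{corollary}\label{cor:leaf}
Let $\sigma$ be a Poisson structure on a Fano variety. Suppose that some symplectic leaf of maximal dimension is algebraic, and that its Liouville form has at most simple poles along the divisors of the normalization of its closure. Then Bondal's conjecture holds for $\sigma$, for all $k$.
\end{corollary}

We do not settle the conjecture in general. Remark \ref{rem:limit} shows where the method stops.

Here is the plan of the proofs. Suppose that $\dim\D_{2k}(\sigma)\le 2k$, and take an invariant subvariety $Y$ that is minimal among those not contained in $\D_{2k}(\sigma)$. Outside a small closed set, $Y$ is smooth and its symplectic foliation is regular. Stokes' theorem shows that this foliation has no transverse volume form (Proposition \ref{prop:obstruction}). This step is a variant of \cite[Proposition 4.1]{DPPT} that tolerates singularities of $X$.

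For Theorem \ref{thm:intro-all} we contradict this by producing such a form (Proposition \ref{prop:volume}). Minimality forces the Poisson structure to have the same jets at all points of the regular part of $Y$. The simple poles then force the automorphisms of these jets to act on the normal space of the foliation through a finite group.

For Theorem \ref{thm:intro-top} the same obstruction leaves a single case, in which $\sigma$ defines a codimension-one foliation with small singular locus. We treat it with the following analogue of \cite[Theorem 1.4]{DPPT}, which in turn has a precursor in Druel's work \cite{Druel} on regular foliations.

\begin{theorem}[see Theorem \ref{thm:integral}]
Let $\cF$ be a codimension-one foliation on a klt Fano variety $X$. If $X$ is smooth and $\cF$ is regular outside a closed set of codimension at least three, then $\cF$ has a nonconstant rational first integral.
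\end{theorem}

\section{Foliations on klt Fano varieties}

This section proves the integrability statement just mentioned. It involves no Poisson geometry. Varieties are always reduced and irreducible.

\subsection{Foliations and intersection numbers}

A \defn{foliation} $\cF$ on a normal variety $X$ is a saturated subsheaf $\cT_\cF\subset\cT_X$ closed under the Lie bracket. It is \defn{regular} at the smooth points of $X$ where $\cT_\cF$ is a subbundle. There we write $\cN=\cT_X/\cT_\cF$ for its normal bundle. We need Bott's vanishing theorem \cite{Bott} in the following form.

\begin{lemma}\label{lem:bott}
Let $\cF$ be a regular foliation of codimension $q$ on a complex manifold $M$. Let $\cL$ be a line bundle with a holomorphic partial connection along $\cF$, and let $f\colon C\to M$ be a morphism from a projective manifold of dimension $d$. Then $(f^*\cL)^d=0$ if $d>q$, and also if $C$ is a curve tangent to $\cF$.
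\end{lemma}

\begin{proof}
The partial connection shows that $c_1(\cL)\in H^1(M,\Omega^1_M)$ maps to zero in $H^1(M,\cT_\cF^\vee)$. Hence it comes from $H^1(M,\cN^\vee)$. So $f^*c_1(\cL)^d$ lies in the image of the map on $H^d$ induced by $\wedge^df^*\cN^\vee\to\Omega^d_C$. This map of sheaves is zero in both cases.
\end{proof}

When $q=1$, the lemma applies to $\cL=\cN$ with its Bott connection.

\subsection{Varieties of Fano type}

A normal projective variety $X$ is \defn{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. This property passes to general fibres of morphisms with connected fibres. Both this property and the klt property pass to finite covers that are \'etale in codimension one \cite[Proposition 5.20]{KM}. We use four further results.
\begin{enumerate}
\item[(F1)] A klt Fano variety has a small $\QQ$-factorialization $X_0$, which is a Mori dream space \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}. Hence for any divisor $N$ on $X_0$, the $N$-minimal model program yields a birational contraction $X_0\dashrightarrow X_1$ and a morphism $g\colon X_1\to B$ with connected fibres \cite[Proposition 1.11]{HK}. The variety $X_1$ is $\QQ$-factorial and of Fano type \cite[Lemma 2.8]{PS}, and the transform $N_1$ of $N$ satisfies one of the following:
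\begin{enumerate}
\item[(i)] $\dim B<\dim X_1$ and $-N_1$ is $g$-ample;
\item[(ii)] $N_1\sim_\QQ g^*A$ with $A$ ample, and $\pi_0^*N-\pi_1^*N_1$ is effective on a common resolution $\pi_i\colon\widetilde X\to X_i$.
\end{enumerate}
\item[(F2)] A one-form on the smooth locus of a klt variety extends regularly to any resolution \cite[Theorem 1.4]{GKKP}.
\item[(F3)] A variety of Fano type is rationally connected \cite{Zhang}, and so its smooth locus carries no nonzero regular one-form \cite[Theorem 5.1]{GKKP}.
\item[(F4)] On a projective klt variety, a $\QQ$-Cartier reflexive subsheaf of rank one of $(\Omega^1)^{\vee\vee}$ has Iitaka dimension at most one \cite[Theorem 7.2]{GKKP}.
\end{enumerate}

\subsection{Algebraic integrability}

\begin{theorem}\label{thm:integral}
Let $X$ be a klt Fano variety and let $\cF$ be a codimension-one foliation on $X$. Suppose that $X$ is smooth and $\cF$ is regular outside a closed set $\Sigma$ of codimension at least three. Then $\cF$ is the foliation defined by a rational map from $X$ to a curve.
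\end{theorem}

\begin{proof}
We may assume $\dim X\ge2$. Choose a rational one-form $\theta$ defining $\cF$. Let $N$ be its divisor of poles minus its divisor of zeros on $X_0$. Over $X\setminus\Sigma$, which we regard as an open set of $X_0$, the divisor $N$ represents $\cN$. Apply (F1) to $N$, and let $P$ be a general fibre of $g$. The intersection $P^\circ$ of $P$ with the smooth locus of $X_1$ is smooth, and its complement in $P$ has codimension at least two.

\emph{Step 1: $P$ is tangent to $\cF$.} We may assume $\dim P>0$. The form $\theta$ restricts to a section $\theta_P$ of $\Omega^1_{P^\circ}(N_1)$. In case (ii), the divisor $N_1|_P$ becomes trivial on a cyclic cover that is \'etale in codimension one. So $\theta_P=0$ by (F3). In case (i), a nonzero $\theta_P$ would embed the ample divisorial sheaf $\cO_P(-N_1)$ in $(\Omega^1_P)^{\vee\vee}$. By (F4), $P$ would be a curve, hence $\PP^1$. But $\Omega^1_{\PP^1}$ has no subsheaf of positive degree. Thus $\theta_P=0$ in both cases.

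It follows that $\dim B\ge1$ and that $\cF$ is pulled back from a foliation on $B$. In particular $N_1|_{P^\circ}$ is trivial, which excludes case (i). If $\dim B=1$ we are done, so we assume $\dim B\ge2$ and look for a contradiction. By (ii), we can write
\[
N\sim_\QQ M+\sum e_iE_i,\qquad e_i>0,
\]
on $X_0$. Here $\sum e_iE_i=\pi_{0*}(\pi_0^*N-\pi_1^*N_1)$, and a multiple of $M$ moves in a linear system without fixed components that defines the map $X_0\dashrightarrow B$.

\emph{Step 2: each $E_i$ is $\cF$-invariant.} Choose an affine open set $U\subset X_1$ that meets the centre of $E_i$ and on which $\ell N_1=\operatorname{div}(h)$ for some $\ell>0$. By the definitions of $N$ and $e_i$,
\[
\ord_{E_i}(\theta)+\tfrac1\ell\ord_{E_i}(h)=-e_i .
\]
The normalization $U'$ of $U$ in the field $\CC(X)(h^{1/\ell})$ is \'etale over $U$ in codimension one, hence klt. The form $\theta'=h^{1/\ell}\theta$ is regular in codimension one on $U'$. By (F2), it has no pole along any divisor lying over $U'$.

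Let $E'$ be such a divisor extending the valuation $\ord_{E_i}$, with ramification index $d$. Write $\theta=x^{\ord_{E_i}(\theta)}\theta_0$, where $x$ is a local equation of $E_i$. If $E_i$ is not invariant, then $\theta_0$ restricts to a nonzero form on $E_i$. Its pullback then has order zero along $E'$. This gives $\ord_{E'}(\theta')=-de_i<0$, which is impossible.

\emph{Step 3: restriction to a surface.} A general complete intersection surface $T\subset X$ is smooth and misses $\Sigma$. The curves $E_i\cap T$ are tangent to $\cF$. So Lemma \ref{lem:bott} gives $N^2=0$ and $N\cdot E_i=0$ on $T$. Therefore, on $T$,
\[
0=N\cdot M=M^2+\sum e_i\,M\cdot E_i .
\]
The linear system of $M|_T$ has at most finitely many base points, so $M|_T$ is nef. It is also big, because $\dim B\ge2$ and $T$ is general. Hence the right-hand side is positive, a contradiction.
\end{proof}

\section{Transverse volume forms on Poisson varieties}

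We now prove two opposing statements: an obstruction to transverse volume forms, and a construction of them.

\subsection{Poisson varieties}\label{sec:poisson}

Let $(X,\sigma)$ be a Poisson variety. We write $H_f=\{f,-\}$ for the Hamiltonian vector field of a local holomorphic function $f$. A \defn{Poisson vector field} is a holomorphic derivation, defined on an analytic open set, that preserves the bracket. It has a local flow by Poisson isomorphisms, even at singular points \cite{Kaup}. The normalization of a Poisson variety is again Poisson \cite{Kaledin}.

Let $\fa$ be a collection of Poisson vector fields containing all the $H_f$. A subset of $X$ is \defn{$\fa$-invariant} if it is stable under their flows. The degeneracy loci are invariant. So are the intersections, irreducible components and singular loci of invariant closed sets, and the closures of invariant constructible sets. A subvariety that is invariant under all Poisson vector fields is called \defn{strong}, as in \cite{GP}.

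\begin{definition}
A Zariski closed set $Y\subset X$ is \defn{$k$-minimal} for $\fa$ if it is minimal among the $\fa$-invariant closed sets not contained in $\D_{2k}(\sigma)$. We then put $Y^\circ=Y\setminus\D_{2k}(\sigma)$.
\end{definition}

By noetherianity, every invariant closed set not contained in $\D_{2k}(\sigma)$ contains a $k$-minimal one. The remarks above give the following at once.

\begin{lemma}\label{lem:minimal}
A $k$-minimal set $Y$ is an irreducible Poisson subvariety. The open set $Y^\circ$ is smooth, and $\sigma$ has constant rank $2r\ge2k+2$ on it. Every nonempty invariant constructible subset of $Y^\circ$ is dense in $Y$.\qed
\end{lemma}

A \defn{Poisson line bundle} is a line bundle $\cL$ with a Poisson vector field $Z_e$ attached to each local generator $e$, such that
\begin{equation}\label{eq:Z}
Z_{ue}=Z_e-u^{-1}H_u
\end{equation}
for every unit $u$. We require $Z_e$ to be algebraic when $e$ is. The $Z_e$ are the \defn{connection vector fields}. Integer powers of a Poisson line bundle are Poisson line bundles.

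On a manifold, the canonical bundle is a Poisson line bundle: to a volume form $\mu$ one attaches the modular vector field $f\mapsto\operatorname{div}_\mu H_f$ \cite{Polishchuk,Weinstein}. Vector fields on a normal variety extend across sets of codimension two. Hence every Poisson Fano variety has an ample Poisson line bundle $\cO_X(-aK_X)$. Near a smooth point of maximal rank, the volume form of a Darboux chart is preserved by all the $H_f$. So at such points the connection vector fields of this bundle are tangent to the symplectic leaves.

\subsection{The obstruction}

Let $\cF$ be a regular foliation of codimension $q$. A \defn{transverse volume form} is a nowhere vanishing holomorphic section of $(\det\cN^\vee)^{\otimes b}$, for some $b\ge1$, whose local $b$th roots are closed $q$-forms. If $q=0$, the constant $1$ is such a form.

For the symplectic foliation of a Poisson manifold of constant rank, closedness follows from invariance under Hamiltonian flows. Indeed, a local root $\vartheta$ then satisfies $\iota_{H_f}\dd\vartheta=0$ for all $f$, and a $(q+1)$-form annihilated by $\cT_\cF$ is zero.

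The next statement is modelled on \cite[Proposition 4.1]{DPPT}, which builds on \cite{EK}. There the contradiction comes from a Hodge number of a smooth ambient space. Here a Poisson line bundle supplies an explicit primitive instead.

\begin{proposition}\label{prop:obstruction}
Let $X$ be a projective Poisson variety with an ample Poisson line bundle $\cL$, and let $\nu\colon Y\to X$ be a finite morphism of Poisson varieties. Let $S\subset Y$ be a closed set such that $Y^\circ=Y\setminus S$ is smooth, of constant rank $2r>0$. If $\dim S\le2r-2$, then the symplectic foliation of $Y^\circ$ has no transverse volume form.
\end{proposition}

\begin{proof}
Replacing $\cL$ by a power, we may assume that $X\subset\PP^n$ and $\cL=\cO_X(1)$.

\emph{Step 1: a degenerate metric.} Choose homogeneous coordinates $s_0,\dots,s_n$ such that the linear space $\Pi=\{s_0=\dots=s_{2r-2}=0\}$ misses $\nu(S)$. Since $\dim Y\ge2r$, the space $\Pi$ meets $\nu(Y)$. For a large constant $C$, take the regularized maximum \cite[Lemma I.5.18]{Demailly} of
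\[
C+\log\sum_{j\le 2r-2}|s_j|^2\qquad\text{and}\qquad\log\sum_{j\le n}|s_j|^2 .
\]
It defines a smooth metric on $\cO_{\PP^n}(1)$ whose curvature form $\omega$ is semipositive. Moreover $\omega$ is positive near $\Pi$, and has rank at most $2r-2$ near $\nu(S)$.

\emph{Step 2: a compactly supported primitive.} Take local coordinates $z_j$ on $\PP^n$ and a local generator $e$ of $\cO(1)$. Put
\[
\varphi=-\log|e|^2,\qquad \varphi_j=\partial\varphi/\partial z_j,\qquad w_j=\bar\partial\varphi_j ,
\]
so that $\omega=\sqrt{-1}\sum\dd z_j\wedge w_j$. By \eqref{eq:Z}, the field of tangent vectors
\[
V=\sum_j\varphi_jH_{z_j}-Z_e
\]
along $X$ does not depend on these choices. Hence $\sum_lV(z_l)\,w_l$ pulls back to a global smooth $(0,1)$-form $\gamma$ on $Y^\circ$. From now on we omit $\nu^*$ from the notation. The functions $\{z_j,z_l\}$ and $Z_e(z_l)$ are holomorphic, so
\[
\bar\partial\gamma=Q,\qquad\text{where}\quad Q=\sum_{j,l}\{z_j,z_l\}\,w_j\wedge w_l .
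\]
Thus $\beta=\gamma\wedge Q^{r-1}$ satisfies $\bar\partial\beta=Q^r$. Each term of $\beta$ contains a product of $2r-1$ of the forms $w_j$. Near $\nu(S)$ these forms span a space of dimension at most $2r-2$. So $\beta$ has compact support in $Y^\circ$.

\emph{Step 3: integration.} Suppose that a transverse volume form exists, and let $\vartheta$ be a local root, of degree $q=\dim Y-2r$. Take Darboux coordinates $x_1,\dots,x_{2r},t_1,\dots,t_q$ on $Y^\circ$, and put $u_a=\sum_j(\partial z_j/\partial x_a)\,w_j$. Since $\nu$ is Poisson,
\[
Q=2\sum_{i=1}^ru_{2i-1}\wedge u_{2i},\qquad
\omega\equiv\sqrt{-1}\sum_{a=1}^{2r}\dd x_a\wedge u_a \pmod{\dd t_1,\dots,\dd t_q}.
\]
The form $\Xi=\vartheta\wedge\overline\vartheta\wedge\dd x_1\wedge\dots\wedge\dd x_{2r}$ is independent of the root and of the chart, and $\bar\partial\Xi=0$. Comparing the two displayed formulae, we find
\[
(\sqrt{-1})^{q^2}\,\vartheta\wedge\overline\vartheta\wedge\omega^{2r}=c\,\Xi\wedge Q^r=\pm c\,\dd(\Xi\wedge\beta)
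\]
for a constant $c$ depending only on $q$ and $r$. The right-hand side integrates to zero over $Y^\circ$, by Stokes' theorem. The left-hand side is nonnegative. It is positive wherever $\nu$ is an immersion with value close to $\Pi$, and this is a nonempty open set. We have reached a contradiction.
\end{proof}

\subsection{Log symplectic varieties}

A Poisson variety $(\Lambda,\sigma)$ of dimension $2d$ is \defn{log symplectic} if it is normal and the anticanonical section $\sigma^d$ on its smooth locus is nonzero, with reduced zero divisor. We assume nothing further about the singularities of $\Lambda$ or of this divisor, and $\Lambda$ need not be complete.

For $y\in\Lambda$, a \defn{formal Poisson vector field} at $y$ is a derivation of $\widehat\cO_{\Lambda,y}$ that preserves the bracket. The next lemma rests on the familiar fact that $\sigma^{-1}$ is a logarithmic two-form; see Goto \cite{Goto}.

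\begin{lemma}\label{lem:bracket}
Let $\zeta$ and $\delta$ be formal Poisson vector fields at a point $y$ of a log symplectic variety. Then $[\zeta,\delta]=H_h$ for some $h\in\widehat\cO_{\Lambda,y}$.
\end{lemma}

\begin{proof}
Let $\cO$ be the algebraic local ring at $y$, and let $R$ be its completion. The ring $R$ is a normal domain, and its derivations are the $R$-linear forms on $\Omega^1_\cO\otimes R$. Let $\varpi=\sigma^{-1}$, a closed rational two-form. The Lie derivatives of $\varpi$ along $\zeta$ and $\delta$ vanish. Cartan's formulae over the fraction field of $R$ therefore give
\[
\iota_{[\zeta,\delta]}\varpi=\dd(\iota_\zeta\iota_\delta\varpi).
\]
So it suffices to show that $\varpi(\zeta,\delta)\in R$. By normality, we may check this in $R_{\mathfrak p}$ for each prime $\mathfrak p$ of height one.

By flatness, $\mathfrak q=\mathfrak p\cap\cO$ has height at most one, so $\Lambda$ is smooth at $\mathfrak q$. If $\varpi$ is regular at $\mathfrak q$, there is nothing to prove. Otherwise $\sigma^d=x\tau$, where $x$ is a uniformizer of $\cO_{\mathfrak q}$ and $\tau$ generates the anticanonical bundle at $\mathfrak q$. The Pfaffian formula for the inverse of a skew matrix shows that $x\varpi$ is regular at $\mathfrak q$. Since $\varpi$ is closed, $\dd x\wedge(x\varpi)=x\,\dd(x\varpi)$ is divisible by $x$. Hence
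\[
\varpi=\frac{\dd x}{x}\wedge a+b
\]
with $a$ and $b$ regular at $\mathfrak q$. As $\zeta$ and $\delta$ preserve $x\tau$, both $\zeta(x)$ and $\delta(x)$ lie in $xR_{\mathfrak p}$. Thus $\varpi(\zeta,\delta)\in R_{\mathfrak p}$.
\end{proof}

We now come to the main construction. The passage from a dense orbit to local homogeneity in its first two steps follows the idea of Gromov's open-dense orbit theorem \cite{Gromov}.

\begin{proposition}\label{prop:volume}
Let $\Lambda$ be a log symplectic variety, and let $Y\subset\Lambda$ be $k$-minimal for the collection of all Poisson vector fields. Then the symplectic foliation $\cF$ of $Y^\circ$ has a transverse volume form.
\end{proposition}

\begin{proof}
For $y\in Y^\circ$ and $j\ge0$, put $A_j(y)=\cO_{\Lambda,y}/\fm_y^{j+1}$. These algebras are the fibres of a coherent sheaf on $Y^\circ$, the restriction of the sheaf of principal parts. The locus where their dimension jumps is a proper closed invariant set, so it is empty by Lemma \ref{lem:minimal}. Hence they form a vector bundle.

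For $j\ge1$, the Poisson bracket induces maps $A_j(y)\times A_j(y)\to A_{j-1}(y)$. A \emph{$j$-isomorphism} from $y$ to $y'$ is an algebra isomorphism $A_j(y)\to A_j(y')$ that respects these maps, and whose linear part identifies $T_yY$ with $T_{y'}Y$. It also identifies $\cT_{\cF,y}$ with $\cT_{\cF,y'}$, and hence $\cN_y$ with $\cN_{y'}$. The $j$-isomorphisms are the points of a scheme of finite type over $Y^\circ\times Y^\circ$. Flows of Poisson vector fields induce $j$-isomorphisms for every $j$.

\emph{Step 1: any two points of $Y^\circ$ are $j$-isomorphic.} Each isomorphism class is constructible and invariant, hence dense by Lemma \ref{lem:minimal}. Two dense constructible sets must meet.

\emph{Step 2: for very general $y\in Y^\circ$, each $v\in T_yY$ is the value at $y$ of a formal Poisson vector field.} Fix a point $y_1\in Y^\circ$. By Step 1, the scheme of $j$-isomorphisms with source $y_1$ surjects onto $Y^\circ$. By generic smoothness, this map has holomorphic sections near each point of a dense Zariski open set $Y_j$. Choose $y\in\bigcap_jY_j$. For each $j$, we obtain a holomorphic family of $j$-isomorphisms
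\[
g_{y'}\colon A_j(y')\to A_j(y),\qquad g_y=\mathrm{id},
\]
indexed by the points $y'\in Y^\circ$ near $y$.

For $f\in\cO_{\Lambda,y}$, let $\delta_j(f)\in A_j(y)$ be the derivative along $v$ of the function $y'\mapsto g_{y'}(f\bmod\fm_{y'}^{j+1})$. Then $\delta_j\colon\cO_{\Lambda,y}\to A_j(y)$ is a derivation, and
\[
\delta_j(f)\equiv v(f)\bmod\fm_y,\qquad
\delta_j\{f,f'\}\equiv\{\delta_jf,f'\}+\{f,\delta_jf'\}\bmod\fm_y^{j}.
\]
The derivations with these two properties thus form a nonempty affine space of finite dimension. As $j$ varies, these spaces form an inverse system. It satisfies the Mittag-Leffler condition for reasons of dimension, so its limit is nonempty. An element of the limit extends by continuity to the required formal Poisson vector field. We keep this point $y$ for the rest of the proof.

\emph{Step 3: the isotropy acts on $\cN_y$ through a finite group.} Let $G_j$ be the linear algebraic group of $j$-isomorphisms from $y$ to itself. The images of the $G_j$ in $\mathrm{GL}(\cN_y)$ form a descending chain of closed subgroups. So they equal a fixed group $\Gamma$ for all large $j$.

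Let $\xi$ be an element of the Lie algebra of $\Gamma$. Its preimages in the Lie algebras of the $G_j$ are nonempty affine spaces of finite dimension. By the Mittag-Leffler argument again, $\xi$ is induced by a formal Poisson vector field $\zeta$ that vanishes at $y$. Up to sign, $\xi$ sends the class of $v\in T_yY$ to the class of $v\circ\zeta$.

By Step 2, we have $v=\delta(y)$ for a formal Poisson vector field $\delta$. Since $\zeta(y)=0$,
\[
v\circ\zeta=-[\zeta,\delta](y).
\]
By Lemma \ref{lem:bracket} this is the value of a Hamiltonian vector field, so it lies in $\cT_{\cF,y}$. Hence $\xi=0$, and $\Gamma$ is finite.

\emph{Step 4: construction of the form.} Let $b$ be the order of $\Gamma$, and fix $j$ large. Choose a nonzero element of $(\det\cN_y^\vee)^{\otimes b}$, and transport it to each point of $Y^\circ$ by a $j$-isomorphism. This is possible by Step 1. By Step 3, the result does not depend on the isomorphism used.

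We obtain a set-theoretic section of $(\det\cN^\vee)^{\otimes b}$ that is invariant under all Poisson flows. Its graph is constructible, so it agrees on a dense open set with a nonzero rational section $\theta$. The section $\theta$ is again invariant. Its zeros and poles form a proper closed invariant subset of $Y^\circ$, which is empty by Lemma \ref{lem:minimal}. So $\theta$ is regular, nowhere zero and invariant under Hamiltonian flows. It is therefore a transverse volume form.
\end{proof}

\section{Degeneracy loci of Poisson structures}

\subsection{All degeneracy loci in the logarithmic case}

The two propositions of the previous section combine to give the following statement, which is more general than Theorem \ref{thm:intro-all}.

\begin{theorem}\label{thm:all}
Let $(X,\sigma)$ be a projective Poisson variety with an ample Poisson line bundle. Let $\nu\colon W\to X$ be a finite Poisson morphism, where $W$ has generic rank $2m$. Suppose that $W$ is isomorphic to a closed strong Poisson subvariety of a log symplectic variety $(\Lambda,\pi)$. Then
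\[
\dim\bigl(\nu(W)\cap\D_{2k}(\sigma)\bigr)\ge 2k+1\qquad\text{for all }0\le k<m .
\]
\end{theorem}

\begin{proof}
The rank at the image of a point under a Poisson morphism is at most the rank at that point. So $\nu$ maps $W\cap\D_{2k}(\pi)$ finitely into $\D_{2k}(\sigma)$, and it is enough to show that $\dim(W\cap\D_{2k}(\pi))\ge2k+1$.

Suppose not. Since $k<m$, the strong subvariety $W$ contains a set $Y$ that is $k$-minimal for all Poisson vector fields of $\Lambda$. By Lemma \ref{lem:minimal}, the open set $Y^\circ$ is smooth, of constant rank $2r\ge2k+2$. Its complement in $Y$ has dimension at most $2k\le2r-2$. Proposition \ref{prop:volume} gives a transverse volume form on $Y^\circ$, which contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-all}]
We saw in Section \ref{sec:poisson} that $X$ has an ample Poisson line bundle. It remains to find $\Lambda$. In case (a), take $\Lambda=W$.

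In case (b), let $\Lambda$ be the total space of the dual of the given line bundle. A local generator $e$ is a fibre coordinate on $\Lambda$. By \eqref{eq:Z}, the rule $\{f,e\}=Z_e(f)\,e$ extends $\sigma$ to a global Poisson structure $\pi=\sigma+Z_e\wedge e\partial_e$. Its top power is a nonzero constant multiple of $s\wedge e\partial_e$.

In case (c), take $\Lambda=W\times\CC^q$ and $\pi=\sigma+\sum_iZ_i\wedge x_i\partial_{x_i}$. This is Poisson because the $Z_i$ are commuting Poisson vector fields. Its top power is a nonzero constant multiple of $s\wedge x_1\partial_{x_1}\wedge\dots\wedge x_q\partial_{x_q}$.

In these last two cases $\Lambda$ is normal and the top power of $\pi$ has reduced zero divisor. The zero section $W$ is an intersection of irreducible components of the locus where $\pi$ degenerates, so it is strong. Its induced Poisson structure is $\sigma$. Theorem \ref{thm:all} now applies.
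\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:leaf}]
Let $2m$ be the dimension of the leaf. Its Liouville form is inverse to $\sigma^m$ up to a constant. So case (a) of Theorem \ref{thm:intro-all} gives the bound for $k<m$. For $k\ge m$, the degeneracy locus is the whole variety.
\end{proof}

\subsection{The two largest degeneracy loci on klt Fano varieties}

Let $(X,\sigma)$ be a Poisson Fano variety, with ample Poisson line bundle $\cL=\cO_X(-aK_X)$. In this subsection, invariance and minimality refer to the collection consisting of the $H_f$ and the connection vector fields $Z_e$ of $\cL$. Let $X'$ be the set of smooth points of $X$ at which $\sigma$ has maximal rank. The use of Bott's theorem in the next lemma goes back to \cite{Polishchuk} and \cite{GP}.

\begin{lemma}\label{lem:corank}
Suppose that $\dim\D_{2k}(\sigma)\le2k$, and let $Y$ be $k$-minimal, of generic rank $2r$. Then $Y\cap X'=\emptyset$ and $\dim Y\ge2r+2\ge2k+4$.
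\end{lemma}

\begin{proof}
Let $q=\dim Y-2r$, and let $\cN$ be the normal bundle of the symplectic foliation of $Y^\circ$. The fields $Z_e$ are tangent to $Y$. By \eqref{eq:Z}, they define a global section $\overline Z$ of $\cN$. The bracket of a Poisson vector field with a Hamiltonian one is Hamiltonian, so $\overline Z$ is invariant under the flows of the $H_f$ and the $Z_e$. By Lemma \ref{lem:minimal}, it vanishes either everywhere or nowhere.

Suppose that $\overline Z=0$. The leafwise symplectic form then converts the $Z_e$ into leafwise one-forms. By \eqref{eq:Z}, these define a partial connection on $\cL|_{Y^\circ}$. Since $\dim(Y\setminus Y^\circ)\le2r-2$, cutting $Y$ by $2r-1$ general hyperplanes gives a projective manifold of dimension $q+1$ inside $Y^\circ$. As $\cL$ is ample, this contradicts Lemma \ref{lem:bott}.

So $\overline Z$ vanishes nowhere, and $q\ge1$. If $q=1$, the section of $\cN^\vee$ dual to $\overline Z$ is a transverse volume form, contrary to Proposition \ref{prop:obstruction}. Hence $q\ge2$. Finally, a point of $Y\cap X'$ would lie in $Y^\circ$, and $\overline Z$ would vanish there by the last remark of Section \ref{sec:poisson}.
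\end{proof}

We can now prove Theorem \ref{thm:intro-top}. The klt hypothesis is needed only at the end of the range.

\begin{theorem}\label{thm:top}
Let $(X,\sigma)$ be a Poisson Fano variety of dimension $n$, and let $0\le2k<n$. Then $\dim\D_{2k}(\sigma)\ge2k+1$ in each of the following cases:
\begin{enumerate}
\item $n\le2k+4$;
\item the general symplectic leaf is algebraic, of dimension $2k+4$;
\item $n=2k+5$ and $X$ is klt.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\dim\D_{2k}(\sigma)\le2k$. Then $X\not\subset\D_{2k}(\sigma)$, so there is a $k$-minimal set $Y$. By Lemma \ref{lem:corank}, we have $2k+4\le\dim Y\le n-1$. This settles case 1.

In case 2, let $W$ be the closure of an algebraic leaf through a point of $X'$. The $H_f$ and $Z_e$ are tangent to $W$ along the dense open set $W\cap X'$, so $W$ is invariant. It contains a $k$-minimal set. By Lemma \ref{lem:corank}, this set has dimension at least $2k+4$, so it equals $W$. But $W$ meets $X'$, which contradicts the same lemma.

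In case 3, the set $Y$ is a divisor, and it has generic rank $2k+2$ by Lemma \ref{lem:corank}. It meets the smooth locus of $X$ but not $X'$. So the generic rank of $\sigma$ is $2k+4=n-1$, and the symplectic leaves in $X'$ define a codimension-one foliation $\cF$ on $X$.

Let $\Sigma$ be the set where $X$ is singular or $\cF$ is not regular. It is closed and invariant, of dimension at most $2k+3$. By Lemma \ref{lem:corank} it contains no $k$-minimal set, so $\Sigma\subset\D_{2k}(\sigma)$. Thus $\Sigma$ has codimension at least five. By Theorem \ref{thm:integral}, the general leaf is algebraic, and we are back in case 2.
\end{proof}

\begin{remark}\label{rem:limit}
By Proposition \ref{prop:obstruction}, Bondal's conjecture would follow in full if one could always find a $k$-minimal set with a transverse volume form. Our construction of that form needs the simple poles. For example, consider the Poisson structure
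\[
\sigma=\partial_t\wedge(x\partial_x+y\partial_y)+\partial_u\wedge x\partial_y
\]
on $\CC^4$, whose degeneracy divisor is $x^2=0$. It vanishes on the plane $x=y=0$. The Poisson vector field $u\partial_u-y\partial_y$ fixes the origin and rescales the area form of this plane. So Lemma \ref{lem:bracket} and Step 3 of Proposition \ref{prop:volume} both fail here. We do not know how to exclude this behaviour along all the $k$-minimal sets of a general Poisson Fano manifold.
\end{remark}

\end{document}
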